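\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of Order Recovery for Fractional Diffusion Equations
in an Unknown Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Kian proved that the order $\alpha\in(0,2)$ of a time-fractional diffusion
equation is determined by the flux at one boundary point over a short time interval,
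even if the coefficients, the obstacle and the data are unknown. We give a short proof
of their theorem. Once the inputs are switched off, the solution is a single Laplace
integral along a ray. One bound on the integrand, obtained from H\"older's inequality,
yields both its analyticity and its large time behavior. The initial value, the source
and the boundary input are handled together, for all orders at once. The proof uses
neither Mittag-Leffler functions nor higher order elliptic regularity, and so the
smoothness required of the medium no longer grows with the dimension.
\end{abstract}

\section{Introduction}
Let $\widetilde\Omega$ and $\omega$ be bounded open subsets of $\mathbb R^d$, $d\ge2$,
with $\overline\omega\subset\widetilde\Omega$. The set $\omega$, which may be empty, is
an obstacle, and diffusion takes place in the domain
$\Omega=\widetilde\Omega\setminus\overline\omega$. We write $\partial_\nu$ for the
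outward normal derivative, and
\[
 \cA u=-\sum_{i,j=1}^d\partial_{x_i}\big(a_{i,j}(x)\partial_{x_j}u\big)+q(x)u .
\]
Given $\alpha\in(0,2)$ and $T>0$, the direct problem reads
\begin{equation}\label{eq:ibvp}
\begin{cases}
 \rho(x)\partial_t^\alpha u+\cA u=F & \text{in }\Omega\times(0,T),\\
 u=g & \text{on }\partial\widetilde\Omega\times(0,T),\\
 u=0 & \text{on }\partial\omega\times(0,T),\\
 u=u_0,\ \text{ and also }\partial_tu=0\text{ if }\alpha>1, & \text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\partial_t^\alpha=J^{\lceil\alpha\rceil-\alpha}\partial_t^{\lceil\alpha\rceil}$ is
the Djrbashian-Caputo derivative, where $J^0$ is the identity and
\[
 J^\beta v(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}v(s)\d s,\qquad\beta>0 .
\]
All coefficients and data are real, and the inputs stop at some time $T_1\in[0,T)$:
\begin{equation}\label{eq:off}
 F(\cdot,t)=0\quad\text{and}\quad g(\cdot,t)=0\qquad\text{for }t\in(T_1,T).
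\end{equation}

The model describes subdiffusion if $\alpha<1$, classical diffusion if $\alpha=1$, and
diffusion waves if $\alpha>1$; see \cite{MK} for the physical background. The inverse
problem is to find $\alpha$ from the flux $\partial_\nu u(x_0,t)$, $t\in(T-\delta,T)$,
at one point $x_0\in\partial\widetilde\Omega$, when none of $\omega$, $a$, $q$, $\rho$,
$u_0$, $F$, $g$ is known.

In a known medium, Hatano et al.\ \cite{HNWY} obtained the order from the small or large
time behavior of the solution. See \cite{LY} for several orders, \cite{LLY} for a survey
and \cite{To} for recent results with late time data. For an unknown medium, the problem
above was solved by Jin and Kian \cite{JK}, who went on to study multiple and distributed
orders \cite{JKmulti,JKdist}. Yamamoto \cite{Ya} treated advection-diffusion equations
with an unknown operator and an interior observation. Ashurov and Yamamoto \cite{AY}
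treated $\alpha\in(0,1)$ with a weighted spatial average observed from $t=0$ on. These
later results have different hypotheses and observations, and the only proof of the full
theorem of \cite{JK} that we know of is the original one. The purpose of this note is to
give a simpler proof.

We work with the equation in integrated form.

\begin{defn}\label{def:sol}
A solution of \eqref{eq:ibvp} is a function $u\in L^1(0,T;H^1(\Omega))$ that has the
prescribed boundary traces for a.e.\ $t$ and satisfies
\begin{equation}\label{eq:int}
 \rho(u-u_0)+J^\alpha(\cA u-F)=0\qquad\text{in }L^1(0,T;H^{-1}(\Omega)).
\end{equation}
\end{defn}

Every solution in the sense of \cite{JK} is a solution in this sense. Indeed, it lies in
$W^{\lceil\alpha\rceil,1}(0,T;H^{-1}(\Omega))\cap L^1(0,T;H^1(\Omega))$, and
\eqref{eq:int} follows by applying $J^\alpha$ to the equation, because
$J^\alpha\partial_t^\alpha u=J^{\lceil\alpha\rceil}\partial_t^{\lceil\alpha\rceil}u=u-u_0$.

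\begin{defn}\label{def:adm}
We call $(\alpha,\omega,a,q,\rho,u_0,F,g)$ admissible if, for some $p\in(\frac d2,\infty)$:
\begin{itemize}
\item[(a)] $\alpha\in(0,2)$, the sets $\widetilde\Omega$ and $\omega$ are of class $C^2$,
and $\Omega$ is connected;
\item[(b)] $a=(a_{i,j})\in C^1(\overline\Omega;\mathbb R^{d\times d})$ is symmetric and
uniformly positive definite, and $q,\rho\in L^\infty(\Omega)$ satisfy $q\ge0$ and
$\operatorname{ess\,inf}\rho>0$;
\item[(c)] $u_0\in L^{2p}(\Omega)$, $F\in L^1(0,T;L^p(\Omega))$,
$g\in L^1(0,T;W^{2-\frac1p,p}(\partial\widetilde\Omega))$, and \eqref{eq:off} holds.
\end{itemize}
\end{defn}

The following is the main theorem of \cite{JK}, stated for this class of tuples.

\begin{theorem}\label{thm:main}
For $k=1,2$, let $u^k$ solve \eqref{eq:ibvp} on
$\Omega_k=\widetilde\Omega\setminus\overline{\omega_k}$ with an admissible tuple
$(\alpha_k,\omega_k,a^k,q_k,\rho_k,u_0^k,F_k,g_k)$, and put
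$F_k^*=\int_0^TF_k(t)\d t$ and $g_k^*=\int_0^Tg_k(t)\d t$. Assume one of the following.
\begin{itemize}
\item[\rm(i)] For $k=1,2$, the function $u_0^k$ has constant sign and $u_0^k\not\equiv0$.
\item[\rm(ii)] For $k=1,2$, we have $u_0^k\equiv0$, the functions $F_k^*$ and $g_k^*$ are
both nonnegative or both nonpositive, and at least one of them is not identically zero.
\end{itemize}
Let $\delta\in(0,T-T_1)$ and $x_0\in\partial\widetilde\Omega$. Then
$u^k\in C([T-\delta,T];C^1(\overline{\Omega_k}))$ for $k=1,2$, and if
\begin{equation}\label{eq:data}
 \partial_\nu u^1(x_0,t)=\partial_\nu u^2(x_0,t)\qquad\text{for all }t\in(T-\delta,T),
\end{equation}
then $\alpha_1=\alpha_2$.
\end{theorem}

The assumptions in \cite{JK} are stronger. With $\ell=\lceil d/4\rceil$, they ask for
$C^{2\ell+2}$ boundaries, $a\in C^{2\ell+1}$ and $q,\rho\in C^{2\ell}$, together with time
regularity and compatibility conditions on $F$ and $g$. The connectedness of the domain
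$\Omega$ is implicit in \cite{JK}, where the strong maximum principle is applied on
$\Omega$. We spell it out because the theorem is false without it, see
Example~\ref{ex:conn}.

We keep the outline of \cite{JK}: continue the flux analytically in time, find its
leading term as $t\to\infty$, and show by the Hopf lemma that this term is present. What
changes is the proof of the first two steps, which make up most of the original argument.
There the solution is split into three eigenfunction series, one for each of $u_0$, $F$
and $g$. To sum them in $C^1(\overline\Omega)$, one subtracts $\ell$ terms of the
asymptotic expansion of a Mittag-Leffler function from each coefficient and invokes
$H^{2\ell+2}$ and $W^{4,p}$ elliptic regularity. This takes two propositions for
analyticity and three for the asymptotics, and the case $\alpha=1$ is set apart.

Here we merge $F$ and $g$ into the solution $W(t)$ of the stationary problem with data
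$F(t)$ and $g(t)$. With $A$ the Dirichlet realization of $\rho^{-1}\cA$, this leads to
the single formula
\begin{equation}\label{eq:key}
 u(t)=\frac1\pi\im\int_\gamma e^{tz}z^{\alpha-1}(z^\alpha+A)^{-1}
 \big(u_0-z\widehat W(z)\big)\d z,\qquad t>T_1,
\end{equation}
where $\gamma$ is a ray from the origin into the left half-plane. The merged datum
$u_0-z\widehat W(z)$ lies in $L^{2p}(\Omega)$ with $2p>d$, so one application of the
resolvent already reaches $C^1(\overline\Omega)$. Since $e^{tz}$ decays exponentially on
$\gamma$, any polynomial bound on the resolvent is enough, and H\"older's inequality
gives one. Analyticity is then immediate, and the leading term comes from the endpoint
$z=0$.

The individual tools are classical. Contour integrals of the resolvent are standard for
such equations, see e.g.\ \cite{LST,FGY}. They are used for large time asymptotics, in the
manner of Watson's lemma, in \cite{LLuY,JKdist}; in \cite{JKdist} the flux is still
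summed over eigenfunctions, for much smoother data. The elliptic lifting of $g$ alone
appears in \cite{JK}. Lemma~\ref{lem:res} is an elementary substitute for Agmon's $L^p$
resolvent estimate \cite{Ag}, and Lemma~\ref{lem:scalar} is a form of the known solution
of Abel's integral equation \cite{GM}. We prove both. The only results on differential
equations that we quote are the textbook elliptic facts in Lemma~\ref{lem:ell}.

Section~\ref{sec:prelim} establishes \eqref{eq:key} and its two consequences, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:ex}, which the
proof does not use, discusses the hypotheses. We write $\|\cdot\|_r$ and
$\|\cdot\|_{C^1}$ for the norms of the complex spaces $L^r(\Omega)$ and
$C^1(\overline\Omega)$, and $\langle v,w\rangle=\int_\Omega vw\rho\d x$. The Laplace
transform is $\widehat v(z)=\int_0^\infty e^{-zt}v(t)\d t$, functions on $(0,T)$ being
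extended by zero. Powers of $z$ are principal, and $C$ denotes constants independent of
$t$ and $z$.

\section{Preliminary properties}\label{sec:prelim}
Throughout this section we fix an admissible tuple and a solution $u$ of \eqref{eq:ibvp}.
Since $\alpha<2$, we can choose $\theta\in(\frac\pi2,\pi)$ with $\alpha\theta<\pi$. Let
$\gamma=\{re^{\ii\theta}:r>0\}$, oriented away from $0$, and let $c=-\cos\theta>0$, so
that $|e^{tz}|=e^{-ct|z|}$ for $z\in\gamma$ and real $t$. For a function $\Psi$ on
$\gamma$ with values in $\mathbb C$ or in $C^1(\overline\Omega)$, set
\[
 \cI[\Psi](t)=\frac1\pi\im\int_\gamma e^{tz}\Psi(z)\d z .
\]
Rotating $\gamma$ to $\arg z=\pi$ gives
$\int_\gamma e^{tz}z^{\beta-1}\d z=e^{\ii\pi\beta}\int_0^\infty e^{-tr}r^{\beta-1}\d r$,
and hence
\begin{equation}\label{eq:euler}
 \cI[z^{\beta-1}](t)=\frac{\Gamma(\beta)\sin\pi\beta}{\pi}\,t^{-\beta},
 \qquad \beta>0,\ t>0 .
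\end{equation}

\subsection{The elliptic problem}
We use the following standard facts.

\begin{lemma}\label{lem:ell}
Under conditions {\rm(a)} and {\rm(b)} of Definition~\ref{def:adm}, the following hold.
\begin{itemize}
\item[\rm(i)] For $1<r<\infty$, the map $v\mapsto(\cA v,v|_{\partial\Omega})$ is an
isomorphism from $W^{2,r}(\Omega)$ onto
$L^r(\Omega)\times W^{2-\frac1r,r}(\partial\Omega)$.
\item[\rm(ii)] The space $L^2(\Omega;\rho\d x)$ has an orthonormal basis of real functions
$\varphi_n\in H_0^1(\Omega)$ with $\cA\varphi_n=\lambda_n\rho\varphi_n$ and $\lambda_n>0$.
\item[\rm(iii)] If $v\in H^1(\Omega)$, $\cA v\ge0$ and $v|_{\partial\Omega}\ge0$, then
$v\ge0$.
\item[\rm(iv)] If $v\in W^{2,r}(\Omega)$ with $r>d$, $v|_{\partial\Omega}=0$,
$\cA v\ge0$ and $\cA v\not\equiv0$, then $\partial_\nu v<0$ on $\partial\Omega$.
\end{itemize}
\end{lemma}

Part (i) is \cite[Theorem 9.15]{GT} combined with the trace theorem, (ii) is the spectral
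theorem for compact self-adjoint operators, and (iii) is the weak maximum principle
\cite[Theorem 8.1]{GT}. Part (iv) is the strong maximum principle \cite[Theorem 9.6]{GT}
followed by the Hopf lemma. For the latter in $W^{2,r}(\Omega)$ see \cite[Chapter 3]{Tr},
or use the barrier of \cite[Lemma 3.4]{GT} with the comparison principle (iii).

Let $Kf$ denote the solution of $\cA v=\rho f$, $v|_{\partial\Omega}=0$. As $2p>d$,
Lemma~\ref{lem:ell}(i) and the Sobolev embedding give
\begin{equation}\label{eq:K}
 \|Kf\|_{C^1}\le C\|f\|_{2p}.
\end{equation}
In particular, $K$ is compact on $L^{2p}(\Omega)$. Next, let $W(t)$ solve
\begin{equation}\label{eq:W}
 \cA W(t)=F(t)\ \text{ in }\Omega,\qquad W(t)=g(t)\ \text{ on }\partial\widetilde\Omega,
 \qquad W(t)=0\ \text{ on }\partial\omega .
\end{equation}
Then $W\in L^1(0,T;W^{2,p}(\Omega))$, and $W(t)=0$ for $t>T_1$. Since $2p>d\ge2$, we have
$W^{2,p}(\Omega)\subset W^{1,2p}(\Omega)\subset H^1(\Omega)\cap L^{2p}(\Omega)$. Thus
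$\widehat W$ is an entire function with values in $L^{2p}(\Omega)$, and
\begin{equation}\label{eq:What}
 \|\widehat W(z)\|_{2p}\le Ce^{cT_1|z|},\qquad z\in\gamma .
\end{equation}

The next lemma contains the only estimate that we need for the resolvent
$R(\zeta)=(\zeta+A)^{-1}$.

\begin{lemma}\label{lem:res}
Let $\zeta=z^\alpha$ with $z\in\gamma$. For each $f\in L^{2p}(\Omega)$, the equation
\begin{equation}\label{eq:res}
 v=K(f-\zeta v)
\end{equation}
has a unique solution $v=R(\zeta)f$ in $L^{2p}(\Omega)$. The operator
$R(\zeta):L^{2p}(\Omega)\to C^1(\overline\Omega)$ depends continuously on $\zeta$, and its
norm is at most $C(1+|\zeta|^{p-1})$.
\end{lemma}

\begin{proof}
A solution of \eqref{eq:res} lies in $W^{2,2p}(\Omega)\cap H_0^1(\Omega)$ and satisfies
$\cA v+\zeta\rho v=\rho f$. Multiply by $\overline v$, integrate, and take imaginary
parts. Since $\im\zeta=|\zeta|\sin\alpha\theta$ and $\sin\alpha\theta>0$, we get
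\[
 \|\zeta v\|_2\le C\|f\|_2\le C\|f\|_{2p}.
\]
The case $f=0$ shows that $I+\zeta K$ is injective on $L^{2p}(\Omega)$, hence invertible
by the Fredholm alternative. So $R(\zeta)=K(I+\zeta K)^{-1}$ is well defined and
continuous in $\zeta$. By \eqref{eq:K} and H\"older's inequality
$\|\zeta v\|_{2p}\le\|\zeta v\|_2^{1/p}\|\zeta v\|_\infty^{1-1/p}$,
\[
 \|v\|_{C^1}\le C\|f\|_{2p}+C\|\zeta v\|_{2p}
 \le C\|f\|_{2p}+C\big(|\zeta|^{p-1}\|f\|_{2p}\big)^{1/p}\,\|v\|_{C^1}^{1-1/p}.
\]
By Young's inequality the last term is at most
$C|\zeta|^{p-1}\|f\|_{2p}+\frac12\|v\|_{C^1}$, and the bound follows.
\end{proof}

\subsection{Analyticity of the solution}
We begin with the scalar version of \eqref{eq:key}. No uniformity in $\lambda$ is needed.

\begin{lemma}\label{lem:scalar}
Let $\lambda>0$ and $y_0\in\mathbb R$. Let $y,w\in L^1(0,T)$ be real, with $w=0$ on
$(T_1,T)$ and
\begin{equation}\label{eq:abel}
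 y-y_0+\lambda J^\alpha(y-w)=0 .
\end{equation}
Then
\[
 y(t)=\cI\Big[\frac{z^{\alpha-1}\,(y_0-z\widehat w(z))}{z^\alpha+\lambda}\Big](t)
 \qquad\text{for a.e. }t\in(T_1,T).
\]
\end{lemma}

\begin{proof}
Put $\Psi_0(z)=z^{\alpha-1}/(z^\alpha+\lambda)$, $\Psi_1(z)=\lambda/(z^\alpha+\lambda)$
and $\psi_j=\cI[\Psi_j]$. In the sector $|\arg z|\le\theta$ we have
$|z^\alpha+\lambda|^2\ge2\lambda(1+\cos\alpha\theta)|z|^\alpha$. Hence
$|\Psi_j(z)|\le C|z|^{-\kappa_j}$ there, where $\kappa_0=1-\frac\alpha2$ and
$\kappa_1=\frac\alpha2$ lie in $(0,1)$. This bound justifies Fubini's theorem and Cauchy's
formula on the sector, which give
\[
 \widehat{\psi_j}(\sigma)
 =\frac1{2\pi\ii}\Big(\int_\gamma-\int_{\overline\gamma}\Big)\frac{\Psi_j(z)}{\sigma-z}\d z
 =\Psi_j(\sigma),\qquad\sigma>0,
\]
where $\overline\gamma$ is the conjugate ray. So $\tilde y=y_0\psi_0+\psi_1*w$ has Laplace
transform $(\sigma^{\alpha-1}y_0+\lambda\widehat w(\sigma))/(\sigma^\alpha+\lambda)$. As
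$J^\alpha$ multiplies Laplace transforms by $\sigma^{-\alpha}$, the function $\tilde y$
solves \eqref{eq:abel}. Therefore $y-\tilde y=(-\lambda)^nJ^{n\alpha}(y-\tilde y)$ for all
$n$. The norm of $\lambda^nJ^{n\alpha}$ on $L^1(0,T)$ is at most
$(\lambda T^\alpha)^n/\Gamma(n\alpha+1)$, which tends to $0$, so $y=\tilde y$ on $(0,T)$.

Finally, $\Psi_1=1-z\Psi_0$, and $\cI[1]=0$ by \eqref{eq:euler}. Hence
$\psi_1=-\cI[z\Psi_0]$, and for $t>T_1$ Fubini's theorem gives
$(\psi_1*w)(t)=\int_0^{T_1}\psi_1(t-s)w(s)\d s=-\cI[z\Psi_0\widehat w](t)$.
\end{proof}

To treat conditions (i) and (ii) of Theorem~\ref{thm:main} together, we write
\begin{equation}\label{eq:D}
 z^{\alpha-1}\big(u_0-z\widehat W(z)\big)=z^{\beta-1}D(z),\qquad
 (\beta,D(z))=\begin{cases}
  \big(\alpha,\ u_0-z\widehat W(z)\big)&\text{if }u_0\not\equiv0,\\
  \big(\alpha+1,\ -\widehat W(z)\big)&\text{if }u_0\equiv0,
 \end{cases}
\end{equation}
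and set $V(z)=R(z^\alpha)D(z)$. By Lemma~\ref{lem:res} and \eqref{eq:What}, the map
$V:\gamma\to C^1(\overline\Omega)$ is continuous and
\begin{equation}\label{eq:V}
 \|V(z)\|_{C^1}\le C(1+|z|)^{2p}e^{cT_1|z|},\qquad z\in\gamma .
\end{equation}

\begin{proposition}\label{prop:an}
The function $\tilde u=\cI[z^{\beta-1}V]$ is real analytic on $(T_1,\infty)$ with values
in $C^1(\overline\Omega)$, and $u(t)=\tilde u(t)$ for a.e.\ $t\in(T_1,T)$.
\end{proposition}

\begin{proof}
By \eqref{eq:V} and $\beta>0$, the integral $\int_\gamma e^{tz}z^{\beta-1}V(z)\d z$
converges absolutely in $C^1(\overline\Omega)$, locally uniformly in the half-plane
$\{t\in\mathbb C:\re((t-T_1)e^{\ii\theta})<0\}$. It is therefore holomorphic in this
half-plane, which contains $(T_1,\infty)$. This proves the first assertion.

Let $\varphi=\varphi_n$ and $\lambda=\lambda_n$. By \eqref{eq:W}, we have
$\cA u-F=\cA(u-W)$, and $u(t)-W(t)\in H_0^1(\Omega)$ for a.e.\ $t$. Testing \eqref{eq:int}
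with $\varphi$ thus gives \eqref{eq:abel} for $y=\langle u,\varphi\rangle$,
$y_0=\langle u_0,\varphi\rangle$ and $w=\langle W,\varphi\rangle$. Testing
$\cA v+\zeta\rho v=\rho f$ with $\varphi$ gives
$\langle R(\zeta)f,\varphi\rangle=\langle f,\varphi\rangle/(\zeta+\lambda)$. So
Lemma~\ref{lem:scalar} says exactly that
$\langle u(t),\varphi_n\rangle=\langle\tilde u(t),\varphi_n\rangle$ for a.e.\
$t\in(T_1,T)$. Since $(\varphi_n)$ is a countable basis, the second assertion follows.
\end{proof}

\subsection{Asymptotic behavior of the analytic extension}
The leading term of $\tilde u$ is obtained by replacing $V(z)$ with its limit $KD(0)$ at
the origin.

\begin{proposition}\label{prop:as}
Let $\mu=\min(\alpha,1)$. Then, in the norm of $C^1(\overline\Omega)$,
\[
 \tilde u(t)=\frac{\Gamma(\beta)\sin\pi\beta}{\pi}\,t^{-\beta}KD(0)+O(t^{-\beta-\mu})
 \qquad\text{as }t\to\infty .
\]
\end{proposition}

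\begin{proof}
We have
\[
 \|V(z)-KD(0)\|_{C^1}\le C|z|^\mu e^{cT|z|},\qquad z\in\gamma .
\]
For $|z|\ge1$ this follows from \eqref{eq:V}, because $T>T_1$. For $|z|\le1$ it follows
from \eqref{eq:K}: by \eqref{eq:res} we have
$V(z)-KD(0)=K\big(D(z)-D(0)-z^\alpha V(z)\big)$, where $D$ is entire and $V$ is bounded.
Consequently, for $t>T$,
\[
 \big\|\tilde u(t)-\cI[z^{\beta-1}KD(0)](t)\big\|_{C^1}
 \le C\int_0^\infty e^{-c(t-T)r}r^{\beta+\mu-1}\d r\le C(t-T)^{-\beta-\mu}.
\]
As $KD(0)$ is real and independent of $z$, formula \eqref{eq:euler} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
An index $k$ now marks the objects of Section~\ref{sec:prelim} that belong to the $k$th
tuple. As in \cite{JK}, the sign conditions enter only through the Hopf lemma.

\begin{lemma}\label{lem:hopf}
Under either condition of Theorem~\ref{thm:main}, we have
$\partial_\nu(K_kD_k(0))(x_0)\ne0$ for $k=1,2$.
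\end{lemma}

\begin{proof}
Under (i), $D_k(0)=u_0^k$ has constant sign and is not identically zero. The same is true
of $D_k(0)$ under (ii). Indeed, $-D_k(0)=\int_0^TW_k(t)\d t$ then solves \eqref{eq:W} with
the data $(F_k^*,g_k^*)\ne(0,0)$, and Lemma~\ref{lem:ell}(iii) applies. Now use
Lemma~\ref{lem:ell}(iv) with $r=2p$ and $v=\pm K_kD_k(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:an}, $\tilde u^k$ is a representative of $u^k$ on $(T_1,T)$, and
it belongs to $C([T-\delta,T];C^1(\overline{\Omega_k}))$. Assume \eqref{eq:data}. By
analyticity, the two fluxes $\partial_\nu\tilde u^k(x_0,t)$ are then one function $h(t)$
on $(T_1,\infty)$. Proposition~\ref{prop:as} gives, for $k=1,2$ and $t\to\infty$,
\begin{equation}\label{eq:h}
 h(t)=b_kt^{-\beta_k}+O(t^{-\beta_k-\mu_k}),\qquad
 b_k=\frac{\Gamma(\beta_k)\sin\pi\beta_k}{\pi}\,\partial_\nu(K_kD_k(0))(x_0).
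\end{equation}
By Lemma~\ref{lem:hopf}, $b_k=0$ only if $\beta_k$ is an integer, that is, only if
$\alpha_k=1$. Moreover, $\beta_2-\beta_1=\alpha_2-\alpha_1$, because both tuples fall
under the same case of \eqref{eq:D}.

Suppose that the orders differ, say $\alpha_1<\alpha_2$. By \eqref{eq:h} with $k=2$, we
have $t^{\beta_1}h(t)\to0$. Hence $b_1=0$ and $\alpha_1=1$, and \eqref{eq:h} with $k=1$
becomes $h(t)=O(t^{-\beta_1-1})$. Since $\beta_2-\beta_1=\alpha_2-1<1$, it follows that
$t^{\beta_2}h(t)\to0$. Hence $b_2=0$ and $\alpha_2=1=\alpha_1$, a contradiction.
\end{proof}

\begin{remark}
Definition~\ref{def:sol} was used only to derive \eqref{eq:abel} for the coefficients
$\langle u,\varphi_n\rangle$. The theorem therefore holds for every
$u\in L^1(0,T;L^2(\Omega))$ whose coefficients satisfy \eqref{eq:abel}. This covers the
weak solutions defined by eigenfunction series or by the Laplace transform, which are also
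mentioned in \cite{JK}: their coefficients are the functions $\tilde y$ in the proof of
Lemma~\ref{lem:scalar}.
\end{remark}

\section{Examples and discussions}\label{sec:ex}
The first example shows that $\Omega$ has to be connected.

\begin{example}\label{ex:conn}
Let $\widetilde\Omega=\{|x|<3\}$, $\omega=\{1<|x|<2\}$, $F=0$ and $g=0$. Let $u_0\ge0$ be
smooth, nonzero and supported in $\{|x|<1\}$. For every $\alpha$ the solution vanishes in
$\{2<|x|<3\}$, and so does its flux on $\partial\widetilde\Omega$. For a disconnected
$\Omega$, the proof above still applies to the component whose boundary contains $x_0$,
provided that condition (i) or (ii) holds on that component.
\end{example}

The second example shows that the two tuples must satisfy the same one of the conditions
(i) and (ii), as they do in \cite{JK}, even if the medium is known.

\begin{example}
Let $T_1>0$, $\cA=-\Delta$, $\rho=1$ and $\omega=\emptyset$. Let $\Omega$ be a ball whose
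first Dirichlet eigenvalue is $1$, with eigenfunction $\varphi>0$. Choose
$\chi\in C^\infty([0,T])$ equal to $1+t^3/6$ near $0$ and to $0$ on $[T_1,T]$, and put
$\eta=J^{1/2}\chi''=J^{3/2}\chi'''$. Then
\[
 \partial_t^{3/2}\chi=\partial_t^{1/2}\chi'=\eta,\qquad
 \partial_t^{3/2}\eta=\chi''',\qquad\partial_t^{1/2}\eta=\chi''.
\]
So $u^1=(\chi-\eta)\varphi$ and $u^2=(\chi'-\eta)\varphi$ solve \eqref{eq:ibvp} with
$g_1=g_2=0$ and
\[
 (\alpha_1,u_0^1,F_1)=\big(\tfrac32,\ \varphi,\ (\chi-\chi''')\varphi\big),\qquad
 (\alpha_2,u_0^2,F_2)=\big(\tfrac12,\ 0,\ (\chi'-\chi'')\varphi\big).
\]
The first tuple is as in (i), and the second is as in (ii), because $F_2^*=-\varphi$. Yet
$u^1=u^2=-\eta\varphi$ on all of $\Omega\times(T_1,T)$.
\end{example}

\end{document}
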